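\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\om{\omega}\def\ep{\varepsilon}\def\be{\beta}\def\si{\sigma}\def\La{\Lambda}
\def\cG{\mathcal G}\def\cD{\mathcal D}\def\cX{\mathcal X}\def\cT{\mathcal T}
\def\ba{\mathbf a}\def\bc{\mathbf c}\def\hf{\tfrac12}
\def\step#1{\smallskip\noindent{\em #1}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ASM}{ASM}\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Andrews' determinant with an arbitrary weight]{Andrews' determinant with an arbitrary weight, and Mitra's conjecture on the Pascal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the complete asymptotic expansion, as $n\to\infty$, of $\det_{0\le i,j\le n-1}\big(\om\delta_{ij}+\binom{m+i+j}j\big)$ for every complex $\om\ne0$. Closed forms are known only when $\om^6=1$. For $m=0$ this is the characteristic polynomial of the symmetric Pascal matrix, and we prove the expansion conjectured by Mitra, following Mitra and Nienhuis: a sum over the branches of $\log\om$, with six Barnes functions as amplitude and corrections in even powers of $1/n$. We also locate the eigenvalues near $1$ to all orders, and we deduce limit theorems for cyclically symmetric plane partitions and for lozenge tilings of cored hexagons. The proof identifies the linear factors of the determinant by means of a commuting difference operator.
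\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge0$, and let $B=B(n,m)$ be the matrix $\big(\binom{m+i+j}j\big)_{0\le i,j\le n-1}$. Andrews \cite{An} showed that $\det(I+B)$ is a product of linear factors in $m$. For $m=0$, when $B$ is the symmetric Pascal matrix, his formula counts the cyclically symmetric plane partitions in an $n\times n\times n$ box:
\begin{equation}\label{cspp}
\det(I+B(n,0))=\prod_{k=0}^{n-1}\frac{(3k+2)\,(3k)!}{(n+k)!}.
\end{equation}
Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} interpreted $\det(\om I+B)$ as a generating function for tilings of a hexagon with a triangular hole, and evaluated it for all sixth roots of unity $\om$. No such formula is known for other nonzero $\om$.

The problem of finding the asymptotics for general $\om$ was raised by Mitra and Nienhuis \cite{MN}. They conjectured that for $m=0$ the determinant describes the loops around a point in the dense $O(1)$ model, and they predicted its exponents by Coulomb gas arguments. Mitra \cite{Mi} then guessed the amplitude and seven correction terms from high-precision numerical data. Our first theorem proves his expansion. Put
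$$D_n(\be)=e^{-\pi i\be n}\det(e^{2\pi i\be}I+B).$$
With $G$ denoting Barnes' function, so that $G(z+1)=\Gamma(z)G(z)$, let
$$a_j=\frac{m+2j-1}6\quad(j=1,2,3),\qquad \cG(\be)=\prod_{j=1}^3G(a_j+\hf+\be)\,G(a_j+\hf-\be).$$

\begin{theorem}\label{T1}
Let $m=0$. There are even polynomials $R_r$, $r\ge1$, of degree at most $2r+2$, with the following property. Given $p>0$ and a compact subset of $\mathbb C$, for every sufficiently large $M$ we have, uniformly for $\be$ in this set,
\begin{multline}\label{mitra}
D_n(\be)=\Big(\frac23\Big)^{1/12}e^{-5\zeta'(-1)}\Big(\frac{3\sqrt3}4\Big)^{n^2}n^{7/36}\\
\times\Bigg(\sum_{|k|\le M}(-1)^{kn}\,n^{-3(\be+k)^2}\,\cG(\be+k)\exp\Big(\sum_{r=1}^M\frac{R_r(\be+k)}{n^{2r}}\Big)+O(n^{-p})\Bigg).
\end{multline}
The first polynomial is $R_1(\be)=\frac{77}{15552}+\frac7{36}\be^2-\frac{11}4\be^4$.
\end{theorem}

In the notation of \cite{Mi}, $\theta=2\pi\be$, and our $R_r$ is called $R_{2r}$. Mitra also observed that the degree is exactly $2r+2$. We prove only the upper bound, and we recompute only the first two of his polynomials (see Section~\ref{S10}).

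For general $m$ the natural large parameter is
$$N=n+m/2.$$
Since $D_n(0)$ is given by Andrews' product, it is enough to describe $D_n(\be)/D_n(0)$.

\begin{theorem}\label{T2}
Fix a real number $m\ge0$. There are even polynomials $\widetilde R_r$, of degree at most $2r+2$, such that, with the same quantifiers as in Theorem~\ref{T1},
$$\frac{D_n(\be)}{D_n(0)}=\frac{\Theta(\be)}{\Theta(0)}+O(N^{-p}),$$
where
$$\Theta(\be)=\sum_{|k|\le M}(-1)^{kn}N^{-3(\be+k)^2}\cG(\be+k)\exp\Big(\sum_{r=1}^M\frac{\widetilde R_r(\be+k)}{N^{2r}}\Big).$$
\end{theorem}

Both results follow from a description of the eigenvalues of $B$. These are positive, and we write them as $e^{2\pi y}$. Set $\La=\log^2N$.

\begin{theorem}\label{T3}
Fix $m\ge0$. There are odd real polynomials $p_r$, of degree at most $2r+1$, with the following property. Let $p>0$, let $M$ and then $n$ be sufficiently large, and put
\begin{equation}\label{rho}
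\rho(x)=N^{-6x}\prod_{j=1}^3\frac{\Gamma(a_j+x)}{\Gamma(a_j-x)}\,\exp\Big(\sum_{r=1}^M\frac{p_r(x)}{N^{2r}}\Big).
\end{equation}
Choose $Y\in[\La,\La+1]$ with $(-1)^n\rho(iY)=1$. Then the eigenvalues $e^{2\pi y}$ of $B$ with $|y|<Y$ are simple. The corresponding numbers $y$ are as many as the solutions of
$$1+(-1)^n\rho(iy)=0,\qquad -Y<y<Y,$$
and, when both are listed in increasing order, they differ from them by $O(N^{-p})$.
\end{theorem}

Our plan resembles the ``identification of factors'' in \cite{CEKZ}. One exhibits a kernel vector for each linear factor of the determinant, and fixes the remaining constant at a single point. There the factors are explicit and the variable is a side length. Here the variable is $\om$, the kernel vectors are polynomial solutions of a difference equation, and the factors are found only asymptotically. This suffices, because the eigenvalues far from $1$ hardly affect $D_n(\be)/D_n(0)$.

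Several ingredients are borrowed. The study of eigenvalues through a commuting operator goes back to Slepian \cite{Sl}, and a tridiagonal matrix commuting with the Pascal matrix was found by Casper and Zurri\'an \cite{CZ}. Meixner--Pollaczek polynomials were used for related determinants by Colomo and Pronko \cite{CP}. Our difference equation is Baxter's equation for an $sl_2$ chain with three sites, whose spectrum was analysed by formal WKB methods in \cite{BDKM}. The form of our eigenvalue condition follows the treatment of the Toda chain in \cite{PG}. No conjecture about loop models is used.

The paper is organized as follows. Section~\ref{S2} states two consequences for lozenge tilings. Section~\ref{S3} derives all results from a few lemmas, which are proved afterwards. Section~\ref{S4} introduces the commuting operator, and Section~\ref{S5} gives an exact equation for the eigenvalues. Sections~\ref{S6} and \ref{S7} construct formal solutions in two regions, and Section~\ref{S8} matches them. The factors are multiplied together in Section~\ref{S9}. We close with comments and open problems.

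\section{Lozenge tilings of cored hexagons}\label{S2}

In this section $m$ is an integer. Let $C_n(m)$ be the hexagon with sides $n,n+m,n,n+m,n,n+m$, with its central triangle of side $m$ removed. Prolong one side of the triangle, in one direction, up to the boundary. For a lozenge tiling $\cT$, let $d(\cT)$ be the number of lozenge sides on this segment of length $n$. For $m=0$ it is the number of cubes on the main diagonal of the corresponding plane partition. We have
\begin{equation}\label{gf}
\sum_{\cT\text{ cyclically symmetric}}\om^{d(\cT)}=\det(\om I+B),\qquad \sum_{\text{all }\cT}\om^{d(\cT)}=\det(\om I+B^3).
\end{equation}
Indeed, by \cite[proof of Theorem~7, and Section~10]{CEKZ}, the tilings in which the segment cuts $k$ lozenges are counted by the sum of the principal minors of order $k$ of $B$, respectively $B^3$.

\begin{cor}\label{C4}
Let $\cT$ be a uniformly random cyclically symmetric tiling of $C_n(m)$. Uniformly for $j\in\mathbb Z-n/2$ with $j/\log N$ bounded,
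$$\mathbb P\big(d(\cT)=\tfrac n2+j\big)=\sqrt{\frac{\pi}{3\log N}}\;e^{-\frac{\pi^2j^2}{3\log N}}\;\frac{\cG\big(\frac{\pi ij}{3\log N}\big)}{\cG(0)}\Big(1+O\Big(\frac1{\log N}\Big)\Big).$$
\end{cor}

The case $m=j=0$ was conjectured in \cite{MN}.

\begin{cor}\label{C5}
Let $\cT$ be a uniformly random tiling of $C_n(m)$, and let $|\re\be|<\frac12$. Then
$$\mathbb E\,e^{2\pi i\be(d(\cT)-n/2)}\sim(3N)^{-\be^2}\,\frac{G(1+\frac m2+\be)\,G(1+\frac m2-\be)}{G(1+\frac m2)^2}.$$
\end{cor}

\section{Outline of the proofs}\label{S3}

From now on $m$ is fixed, $n$ is large, $\ep=N^{-2}$, and $M$ is the order at which formal series are truncated. A quantity is {\em negligible} if it is $O(N^{-p(M)})$, where $p(M)\to\infty$ as $M\to\infty$. Implied constants may depend on $m$, on $M$ and on a compact range for $\be$. We write $\approx$ for equality up to a negligible term. Let
$$\cX=\{x\in\mathbb C:|\re x|<\tfrac1{12},\ |\im x|<2\La\}.$$

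\begin{proof}[Proof of Theorem~\ref{T3}]
Lemma~\ref{L9} provides a function $\rho_N$, analytic in $\cX$ and of modulus one on the imaginary axis, with $\rho_N/\rho\approx1$. By Lemma~\ref{L10}, for $|y|<2\La$ the number $e^{2\pi y}$ is an eigenvalue exactly when $1+(-1)^n\rho_N(iy)=0$, and then it is simple. In $\cX$,
\begin{equation}\label{logder}
\rho'(x)/\rho(x)=-6\log N+O(\log\log N).
\end{equation}
By Cauchy's estimate the same holds for $\rho_N$ at $x=iy$, $|y|\le\La+1$. So the arguments of $\rho(iy)$ and $\rho_N(iy)$ are strictly monotone, with slope about $-6\log N$, and differ negligibly. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have $D_n(\be+1)=(-1)^nD_n(\be)$ and $\Theta(\be+1)\approx(-1)^n\Theta(\be)$, so we may assume $|\re\be|\le\frac12$. Let $b_r$ be the even polynomial with $b_r(x+\frac12)-b_r(x-\frac12)=p_r(x)$ and $b_r(0)=0$. Its degree is at most $2r+2$. The function
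$$S(\be)=N^{-3\be^2}\cG(\be)\exp\Big(\sum_{r=1}^Mb_r(\be)\ep^r\Big)$$
is even and satisfies
\begin{equation}\label{Srho}
S(x+\hf)=\rho(x)\,S(x-\hf).
\end{equation}
Lemma~\ref{L13} shows that $D_n(\be)/D_n(0)\approx\cD(\be)/\cD(0)$, where
\begin{equation}\label{prod}
\cD(\be)=S(\be)\prod_{i=0}^{M-1}\big(1+(-1)^n\rho(i+\hf+\be)\big)\big(1+(-1)^n\rho(i+\hf-\be)\big).
\end{equation}
It remains to expand this product. Regard $\rho$ and $S$ as formal series in $\ep$, with $M=\infty$, and define $Z_k$ by
$$\sum_{k\in\mathbb Z}Z_k(\be)z^k=\prod_{i\ge0}\big(1+z\rho(i+\hf+\be)\big)\big(1+z^{-1}\rho(i+\hf-\be)\big).$$
Then $Z_k(\be)$ is $N^{-3k^2-6k\be}$ times a power series in $\ep$, whose coefficients are meromorphic in $\be$ and analytic for $|\re\be|\le\frac12$. Hence $\cD(\be)$ has the asymptotic expansion $S(\be)\sum_k(-1)^{kn}Z_k(\be)$. Since $\rho(x)\rho(-x)=1$, replacing $\be$ by $\be+1$ divides the infinite product by $z\rho(\be+\frac12)$. With \eqref{Srho} this gives
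$$S(\be)Z_k(\be)=S(\be+k)Z_0(\be+k).$$

Each term of $Z_0$ is a product of pairs $\rho(i+\frac12+\be)\rho(j+\frac12-\be)$. With $l=i+j+1$, such a pair equals
$$\ep^{3l}\prod_{a\in\{a_1,a_2,a_3\}}(a-\hf-j+\be)_l\,(a-\hf-i-\be)_l\;\exp\sum_{r}\ep^r\big(p_r(i+\hf+\be)+p_r(j+\hf-\be)\big).$$
As $p_r$ is odd, the coefficient of $\ep^r$ in this expression is a polynomial in $\be$ of degree at most $2r$. The same is then true of $\log Z_0$, which is even in $\be$. We take $\widetilde R_r$ to be $b_r$ plus the coefficient of $\ep^r$ in $\log Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put
$$E_n(a)=\frac{3^{3n^2/2}}{(2\pi)^n}\,\frac{G(n+1+a)\,G(n+1-a)\,G(n+1)^2}{G(1+a)\,G(1-a)\,G(2n+1)}.$$
By the triplication formula for $\Gamma$, \eqref{cspp} reads $D_n(0)=E_n(\frac23)$. Likewise $E_n(\frac13)=\prod_{k<n}(3k+1)!/(n+k)!=:\ASM(n)$. The standard expansion of $\log G$ gives
\begin{equation}\label{En}
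E_n(a)\sim\frac{2^{1/12}e^{3\zeta'(-1)}}{G(1+a)G(1-a)}\Big(\frac{3\sqrt3}4\Big)^{n^2}n^{a^2-1/4}\exp\sum_{r\ge1}\frac{e_r(a)}{n^{2r}},
\end{equation}
with $e_1(a)=-\frac1{64}+\frac{a^2}{12}-\frac{a^4}{12}$. We also need the triplication formula for $G$,
\begin{equation}\label{trip}
\prod_{i,j=0}^2G\Big(z+\frac{i+j}3\Big)=e^{8\zeta'(-1)}\,3^{-9z^2/2+3z-5/12}\,(2\pi)^{3z-1}G(3z).
\end{equation}
For $m=0$ and $z=\frac13$ it says that $G(\frac13)G(\frac53)\cG(0)=3^{1/12}e^{8\zeta'(-1)}$. Moreover $\cG(k)=0$ for all integers $k\ne0$, so $\Theta(0)$ has a single term. Theorem~\ref{T2} and \eqref{En} now yield \eqref{mitra}.

The even quartic $R_1$ is determined by three values. By \cite[Theorems~11 and 12]{CEKZ}, in the form given in \cite{MN}, we have $D_n(\frac13)=\ASM(n)$, and $D_n(\frac12)=\ASM(n/2)^4$ for even $n$. At $\be=\frac13$ only the term $k=0$ of \eqref{mitra} is nonzero. At $\be=\frac12$ the terms $k=0,-1$ coincide, and the others are smaller by a factor $O(n^{-6})$. Thus $R_1(0)=e_1(\frac23)=\frac{77}{15552}$, $R_1(\frac13)=e_1(\frac13)=-\frac{115}{15552}$, and $R_1(\frac12)=16e_1(\frac13)$. These values give the stated polynomial.
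\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
By \eqref{gf}, the probability is the integral of the $1$-periodic function $e^{-2\pi ij\be}D_n(\be)/D_n(0)$ over a period. We integrate along $\be=t+i\tau$, $|t|\le\frac12$, with $\tau=-\pi j/(3\log N)$. There
$$e^{-2\pi ij\be}N^{-3\be^2}=N^{-3t^2}e^{-\pi^2j^2/(3\log N)}.$$
The terms $k\ne0$ of $\Theta$ contribute $O(N^{-3/4})$ times the last exponential. Laplace's method applies to the term $k=0$, since $\cG(i\tau)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C5}]
We factor $\om I+B^3$ as in \cite[Section~10]{CEKZ}:
$$e^{-\pi i\be n}\det(e^{2\pi i\be}I+B^3)=D_n\big(\tfrac{\be-1}3\big)D_n\big(\tfrac\be3\big)D_n\big(\tfrac{\be+1}3\big).$$
For each of the three factors the term $k=0$ of $\Theta$ dominates. The amplitudes are combined by \eqref{trip}, with $3z=1+\frac m2\pm\be$.
\end{proof}

\section{A commuting difference operator}\label{S4}

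Put $\lambda=(m+1)/2$ and $\nu=\frac5{18}-\frac{m^2}{12}$, and let
$$A(s)=\prod_{j=1}^3(s+a_j),\qquad C(s)=\prod_{j=1}^3(s-a_j),\qquad W(s)=\Gamma(\lambda+3s)\Gamma(\lambda-3s).$$
Define
$$JP(s)=A(s)P(s+1)+C(s)P(s-1)-\big(2s^3+(\nu+N^2)s\big)P(s).$$
The polynomial $Js^k$ has degree at most $k+1$, and its coefficient of $s^{k+1}$ is
\begin{equation}\label{lead}
k(k+m+2)-(n-1)(n+m+1).
\end{equation}
So $J$ acts on the polynomials of degree less than $n$.

\begin{lemma}\label{L6}
On this space $J$ has $n$ distinct, purely imaginary eigenvalues. To the eigenpolynomials $Q_k$ belong real numbers $y_k$ such that $B$ has the eigenvalues $e^{2\pi y_1},\dots,e^{2\pi y_n}$, and
\begin{equation}\label{orth}
\int_{-i\infty}^{i\infty}P(s)\,Q_k(s)\,W(s)\sin\pi(s-iy_k)\,ds=0\qquad\text{whenever }\deg P<n.
\end{equation}
The family $(y_k)$ is symmetric about $0$, and $D_n(\be)=\prod_k2\cos\pi(\be+iy_k)$.
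\end{lemma}

\begin{proof}
Let $V$ be the real space of polynomials of degree less than $n$ that are real on the imaginary axis. The two forms
$$\langle P,Q\rangle_\pm=\frac1{2\pi i}\int_{-i\infty}^{i\infty}P(s)Q(s)W(s)e^{\pm\pi is}\,ds$$
are positive definite on $V$.

\step{Step 1. The Gram matrices.} A basis $P_0,\dots,P_{n-1}$ of $V$ is given by the Meixner--Pollaczek generating function
$$\sum_jP_j(s)z^j=(1-e^{\pi i/3}z)^{3s-\lambda}(1-e^{-\pi i/3}z)^{-3s-\lambda}.$$
The Mellin--Barnes integral $\frac1{2\pi i}\int W(s)Z^{3s}ds=\frac13\Gamma(2\lambda)(Z^{1/2}+Z^{-1/2})^{-2\lambda}$, valid for $|\arg Z|<\pi$, gives
$$\sum_{i,j}\langle P_i,P_j\rangle_+z^i\tilde z^j=c\,(1-z\tilde z)^{-m-1},\qquad\sum_{i,j}\langle P_i,P_j\rangle_-z^i\tilde z^j=c\,(1-z-\tilde z)^{-m-1},$$
with the same constant $c$. Hence the Gram matrices $\mathsf G_\pm$ satisfy $\mathsf G_+^{-1}\mathsf G_-=B$. The map $P(s)\mapsto P(-s)$ exchanges the two forms, so $B$ is similar to $B^{-1}$.

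\step{Step 2. Symmetry of $J$.} Both weights $w(s)=W(s)e^{\pm\pi is}$ satisfy
\begin{equation}\label{pearson}
A(s)w(s)=C(s+1)w(s+1),
\end{equation}
and this function is analytic for $-1\le\re s\le0$. Shifting the contour by one unit shows that $J$ is symmetric for both forms. Since $A(-s)=-C(s)$, the operator $iJ$ preserves $V$. It is therefore diagonalizable with real eigenvalues. As \eqref{lead} is nonzero for $k<n-1$, every eigenpolynomial has degree exactly $n-1$, so the eigenvalues are simple.

\step{Step 3. Conclusion.} The $Q_k\in V$ are orthogonal for both forms. Define $y_k$ by $e^{2\pi y_k}=\langle Q_k,Q_k\rangle_-/\langle Q_k,Q_k\rangle_+$. By Step~1 these ratios are the eigenvalues of $B$, and the remaining assertions follow at once.
\end{proof}

\section{The linear factors of the determinant}\label{S5}

We write the eigenvalues of $J$ as $-N^2\xi$, and put
$$t(s)=2s^3+\nu s+N^2(s-\xi).$$
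The adjoint of the eigenvalue equation is
\begin{equation}\label{rec}
C(s+1)\,q(s+1)-t(s)\,q(s)+A(s-1)\,q(s-1)=0.
\end{equation}
It is invariant under $(s,\xi)\mapsto(-s,-\xi)$.

\begin{lemma}\label{L7}
Let $Q$ be an eigenpolynomial with eigenvalue $-N^2\xi$, and let $y$ belong to it. Then \eqref{rec} has meromorphic solutions $F_\pm$, analytic for $\pm\re s\ge0$, with the following properties. Along horizontal rays in these half-planes they have the same nonzero asymptotic series $cs^{-n-1}+c's^{-n-2}+\cdots$. For imaginary $x$, the two equations
\begin{equation}\label{glue}
F_+(x)=F_-(x),\qquad C(x+1)F_+(x+1)-t(x)F_-(x)+A(x-1)F_-(x-1)=0
\end{equation}
both hold if and only if $x=iy$.
\end{lemma}

\begin{proof}
Let $w(s)=W(s)\sin\pi(s-iy)$, and for $\pm\re z>0$ let
$$F_\pm(z)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{Q(s)w(s)}{z-s}\,ds.$$
Both functions continue meromorphically, with $F_+-F_-=Qw$. The coefficients of their asymptotic series are the moments of $Qw$. The first $n$ moments vanish by \eqref{orth}. Not all of them vanish, since $Qw$ decays exponentially.

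For $\pm\re z>1$, the left-hand side of \eqref{rec}, applied to $F_\pm$ at $z$, is the integral of $Qw/2\pi i$ against
$$\frac{C(z+1)}{z+1-s}-\frac{t(z)}{z-s}+\frac{A(z-1)}{z-1-s}.$$
This differs from $(J+N^2\xi)(z-s)^{-1}$, with $J$ acting on $s$, by a polynomial in $s$ of degree at most two. The integral therefore vanishes, by \eqref{orth} and the symmetry of $J$.

By \eqref{rec} for $F_-$ and \eqref{pearson}, the equations \eqref{glue} say that $w(x)Q(x)=0$ and $A(x)w(x)Q(x+1)=0$. If $Q$ vanished at $x$ and $x+1$, the eigenvalue equation would make it vanish at all $x+k$, $k\ge0$. So \eqref{glue} is equivalent to $w(x)=0$.
\end{proof}

By a {\em decaying solution at $x$} we mean a sequence $q(x+k)$, $k\ge0$, that tends to zero and satisfies \eqref{rec} at $s=x+1,x+2,\dots$

\begin{lemma}\label{L8}
Let $x\in\cX$ and $|\re\xi|<\frac14$. The decaying solutions at $x$ are the multiples of a single one with $q(x)=1$. It is analytic in $(x,\xi)$, and $q(x+k)=O(\La^3N^{-2}k^{-2})$ for $k\ge1$. With $r(x,\xi)=q(x+1)$, the equation
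\begin{equation}\label{centre}
t(x)=C(x+1)\,r(x,\xi)+A(x-1)\,r(-x,-\xi)
\end{equation}
has exactly one solution $\xi=\xi(x)$ with $|\re\xi|\le\frac18$. The function $\xi(x)$ is analytic and odd, and $\xi(\bar x)=\overline{\xi(x)}$.
\end{lemma}

\begin{proof}
Let $s=x+k$, $k\ge1$. The quadratic terms of $A(s-1)$ and $C(s+1)$ are opposite. Hence
$$|A(s-1)|\Big(\frac{k+1}k\Big)^2+|C(s+1)|\Big(\frac{k+1}{k+2}\Big)^2\le2(\re s)^3+O(k\La^3),$$
and the same bound holds without the two squares. On the other hand,
$$\re t(s)\ge2(\re s)^3+\tfrac23N^2k-O(k\La^2).$$
So, for a solution, neither $|q(x+k)|$ nor $(k+1)^2|q(x+k)|$ can have a nonzero local maximum at an index $k\ge1$. This gives uniqueness. It also shows that the problem $q(x)=1$, $q(x+K)=0$ has a unique solution, bounded by $(k+1)^{-2}$. Letting $K\to\infty$ gives existence and analyticity. The equation at $k=1$ gives $q(x+1)=O(\La^3N^{-2})$, and the maximum principle on $k\ge1$ gives the stated bound.

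Equation \eqref{centre} has the form $\xi=x+\ep(2x^3+\nu x)+O(\ep^2\La^6)$, where the last term is analytic for $|\re\xi|<\frac14$. By Cauchy's estimate, the right-hand side is a contraction of the strip $|\re\xi|\le\frac18$. The symmetries of $\xi(x)$ follow from uniqueness.
\end{proof}

The next lemma is proved in Section~\ref{S8}.

\begin{lemma}\label{L9}
For $x\in\cX$ and $\xi=\xi(x)$ there is a decaying solution $\Phi_x$ at $x$, analytic in $x$, such that as $s=x+k\to\infty$, with $n$ fixed,
\begin{equation}\label{norm}
\Phi_x(s)\sim s^{-n-1},\qquad\Phi_x(s+1)/\Phi_x(s)=1-(n+1)/s+O(s^{-2}).
\end{equation}
The function $\rho_N(x)=\Phi_x(x)/\Phi_{-x}(-x)$ has modulus one for imaginary $x$. There are polynomials $p_r$ as in Theorem~\ref{T3} such that $\rho_N/\rho\approx1$ uniformly in $\cX$.
\end{lemma}

\begin{lemma}\label{L10}
Let $|y|<2\La$. Then $e^{2\pi y}$ is an eigenvalue of $B$ if and only if $1+(-1)^n\rho_N(iy)=0$. Such an eigenvalue is simple.
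\end{lemma}

\begin{proof}
Put $x=iy$.

\step{Step 1. Necessity.} Let $y$ belong to $Q$. Then $F_+(s)$ is a decaying solution at $x$, and $F_-(-s)$ is a decaying solution at $-x$ for the parameter $-\xi$. We have $F_+(x)\ne0$, since otherwise Lemma~\ref{L8} would force the asymptotic series of $F_+$ to vanish. Thus \eqref{glue} implies \eqref{centre}, and $\xi=\xi(x)$. In particular $y$ determines $Q$, which proves simplicity. Comparing asymptotics, we get
\begin{equation}\label{FPhi}
F_+(x+k)=c\,\Phi_x(x+k),\qquad F_-(x-k)=(-1)^{n+1}c\,\Phi_{-x}(-x+k)\qquad(k\ge0),
\end{equation}
with $c\ne0$. Now $F_+(x)=F_-(x)$ is the asserted equation.

\step{Step 2. Sufficiency.} Assume the equation, and let $\xi=\xi(x)$. Define $q$ on $x+\mathbb Z$ as $\Phi_x(s)$ to the right of $x$, and as $(-1)^{n+1}\Phi_{-x}(-s)$ to the left. The two definitions agree at $x$. By \eqref{centre}, $q$ satisfies \eqref{rec} everywhere, and \eqref{norm} holds at both ends. For $\deg P<n$ put $\ell(P)=\sum_sq(s)P(s)$. Lemma~\ref{L8} shows that $\ell(1)\ne0$. Moreover,
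$$q(s)\,(J+N^2\xi)P(s)=\Omega(s)-\Omega(s-1),$$
where $\Omega(s)=A(s)q(s)P(s+1)-C(s+1)q(s+1)P(s)$. By \eqref{norm}, $\Omega(s)$ tends at both ends to $2N$ times the coefficient of $s^{n-1}$ in $P$. Hence $\ell\circ(J+N^2\xi)=0$, and $-N^2\xi$ is an eigenvalue of $J$.

The functions $F_\pm$ of its eigenpolynomial satisfy \eqref{FPhi}, by Lemma~\ref{L8}. They therefore satisfy \eqref{glue}, and Lemma~\ref{L7} shows that $y$ belongs to this eigenpolynomial.
\end{proof}

\section{Formal solutions, I}\label{S6}

In this section we solve \eqref{rec} in powers of $\ep$. The result will be used for $s=x+k$ with $k\le k_0+1$, where $k_0=\lfloor N^{1/4}\rfloor$. Put
$$g(s)=\ep^s\prod_{j=1}^3\Gamma(a_j+s),\qquad e_x(s)=\frac1{\Gamma(s-x+1)}.$$

\begin{lemma}\label{L11}
There are series $h(x)=x+\sum_{i\ge1}h_i(x)\ep^i$ and $U(x)=1+\sum_{i\ge1}U_i(x)\ep^i$ with real polynomial coefficients, where $h$ is odd, $U$ is even, and $\deg h_i\le2i+1$. For $\xi=h(x)$, equation \eqref{rec} has a formal solution
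$$\Psi_x(s)=g(s)\,e_x(s)\Big(1+\sum_{i\ge1}r_i(s)\ep^i\Big),$$
with $r_i$ rational, that has the following properties.
\begin{enumerate}
\item[(a)] $r_i(x+k)=O(N^i)$ for $x\in\cX$ and $0\le k\le2k_0$.
\item[(b)] $\Psi_x(x)=g(x)U(x)$. Equation \eqref{centre} holds formally when $r(\pm x,\pm\xi)$ is replaced by $\Psi_{\pm x}(\pm x+1)/\Psi_{\pm x}(\pm x)$.
\item[(c)] Write $\log(1+\sum r_i\ep^i)=\sum L_i\ep^i$. The Laurent series of $L_i$ at $s=\infty$ has coefficients polynomial in $x$, and total degree at most $2i+1$ in $s$ and $x$. In particular, its constant term $L_i^0(x)$ has degree at most $2i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Tq(s)=q(s+1)$, and define operators $\ba=\ep A(s-1)T^{-1}$ and $\bc=\ep C(s+1)T$. Then \eqref{rec} reads $Hq=\xi q$, with
$$H=s+\ep(2s^3+\nu s)-\ba-\bc.$$

\step{Step 1. Diagonalization of $H$.} We have $[s,\ba]=\ba$, $[s,\bc]=-\bc$, $\ba\bc=\ep^2A(s-1)C(s)$ and $\bc\ba=\ep^2A(s)C(s+1)$. So the generated algebra is spanned by the monomials $\ep^is^j\ba^l$ and $\ep^is^j\bc^l$. Give such a monomial the {\em order} $i+l$ and the {\em weight} $j+l-2i$. In a product, orders add and weights add at most. In a commutator the weight drops by at least one more. Hence the formal sums of monomials of order $\ge1$ and weight $\le1$ form a Lie algebra $\mathfrak g$, and $\exp\mathfrak g$ is a group.

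We have $H-s\in\mathfrak g$, and $[s,\cdot\,]$ multiplies each monomial by $\pm l$. Solving order by order, we find a unique $u\in\mathfrak g$, without monomials having $l=0$, such that $e^{-u}He^u$ is a function $h(s)$ of $s$ alone. The weight bound gives $\deg h_i\le2i+1$. Let $U(s)$ be the part of $e^u$ with $l=0$. The reflection $s\mapsto-s$ sends $\ba,\bc,H$ to $-\bc,-\ba,-H$. By uniqueness it fixes $u$. So $h$ is odd and $U$ is even.

\step{Step 2. Construction of $\Psi_x$.} Conjugation by $g$ turns $\ba$ into $T^{-1}$, and $\bc$ into $\ep^2A(s)C(s+1)T$. We now work with these conjugated operators. Modulo $\ep$, we have $H\equiv s-T^{-1}=e^{T^{-1}}s\,e^{-T^{-1}}$, so that $u\equiv T^{-1}$. Therefore $e^u=e^ve^{T^{-1}}$, with $v\in\mathfrak g$ and $v\equiv0$. The weight bound says that
\begin{equation}\label{v}
v=\sum_{i\ge1}\ep^i\sum_{-2i-1\le l\le i/2}P_{i,l}(s)T^l,\qquad\deg P_{i,l}\le2i+1+l.
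\end{equation}
Now $He^v=e^vh(s-T^{-1})$ and $(s-T^{-1})e_x=xe_x$. Thus $\Psi_x=g\cdot e^ve_x$ is a solution. The quotient $e_x(s+l)/e_x(s)$ is a polynomial of degree $-l$ in $s-x$ if $l\le0$. If $l>0$ it is $1/(s-x+1)_l$. With \eqref{v} this gives $r_i=O(k_0^{4i})$ in the range of (a), which proves (a).

Let $\delta_x$ be the indicator function of $x$. On $x+\mathbb Z$ we have $e_x=e^{T^{-1}}\delta_x$, so $\Psi_x(x)=g(x)U(x)$. In terms of the original operators, $e^u\delta_x$ is a formal solution of \eqref{rec} on all of $x+\mathbb Z$. Its right half is $\Psi_x(s)/g(x)$. By the reflection, its left half is $\Psi_{-x}(-s)/g(-x)$. Its equation at $s=x$ gives (b).

\step{Step 3. The degree bound.} Write $e^{\tau v}e_x=e_x\exp L(\tau,s)$. Then
$$\frac{\partial L}{\partial\tau}=\sum_{i,l}\ep^iP_{i,l}(s)\,\frac{e_x(s+l)}{e_x(s)}\,\exp\big(L(\tau,s+l)-L(\tau,s)\big).$$
Give $s$ and $x$ the weight $1$, and $\ep$ the weight $-2$. If $L$ has weight $\le1$ up to some order in $\ep$, then the difference in the exponential has weight $\le0$ up to that order. By \eqref{v}, the right-hand side has weight $\le1$ to one order more. Induction proves (c).
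\end{proof}

\section{Formal solutions, II}\label{S7}

For large $s$ we look for the logarithmic derivative $f=q'/q$. It has to satisfy
\begin{equation}\label{ric}
C(s+1)\exp\Big(\int_s^{s+1}f\Big)+A(s-1)\exp\Big(-\int_{s-1}^sf\Big)=t(s).
\end{equation}
We put $s=N\si$ and $f=\sum_{j\ge0}N^{-j}f_j(\si;\xi)$, and expand the integrals by Taylor's formula.

\begin{lemma}\label{L12}
Equation \eqref{ric} has a formal solution with $f_0=-2\arsinh(1/(2\si))$. The function $f_j$ is a polynomial in $\xi$ of degree at most $j$, and the following hold.
\begin{enumerate}
\item[(a)] $f_0-2\log\si$ and $\si^jf_j$, $j\ge1$, are analytic functions of $\si^2$ near $[0,\infty)$.
\item[(b)] All $f_j$ are analytic at $\si=\infty$. There $f_0=-1/\si+O(\si^{-3})$, $f_1=(\frac m2-1)/\si+O(\si^{-2})$, and $f_j=O(\si^{-2})$ for $j\ge2$.
\item[(c)] Expand $-\int_\si^\infty f_j$ at $\si=0$ in powers of $\si$ and $\log\si$, and let $\kappa_j(\xi)$ be the constant term. (For $j=1$, first subtract $(\frac m2-1)/\si$ from $f_1$.) Then $\kappa_j$ is even if $j=1$ or $j$ is even.
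\end{enumerate}
\end{lemma}

\begin{proof}
Divide \eqref{ric} by $s^3$. The order $N^0$ reads $2\cosh f_0=2+\si^{-2}$. The order $N^{-j}$ expresses $2f_j\sinh f_0$ through earlier terms, and $2\sinh f_0=-\sqrt{1+4\si^2}/\si^2$. This gives existence and the degree in $\xi$.

\step{Step 1. Behaviour at $0$.} The functions $\si^2e^{\pm f_0}$ are analytic in $\si^2$. The series $\sum_js^{-j}F_j(\si^2)$ with analytic $F_j$ form a ring that is stable under $d/ds$. After multiplication by $\si^2$, the whole recursion takes place in this ring. This proves (a).

\step{Step 2. Behaviour at $\infty$.} If the earlier terms are $O(1/\si)$, then the terms of order $1/\si$ cancel in the divided equation. So $f_j=O(1/\si)$ by induction. Write $f=\gamma/s+O(\si^{-2})$, with $\gamma$ a series in $1/N$. The terms of order $\si^{-2}$ give
\begin{equation}\label{ind}
(\gamma+1-\tfrac m2)^2=N^2.
\end{equation}
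Hence $\gamma=-N-1+\frac m2=-n-1$, which is (b).

\step{Step 3. Parity.} The part of $f_1$ that depends on $\xi$ is $\xi/(\si\sqrt{1+4\si^2})$. Its integral from $\si$ to $\infty$ is $\xi\arsinh(1/(2\si))=-\xi\log\si+O(\si^2)$. So $\kappa_1$ is constant.

By (a) and the reflection symmetry, $\tilde f_j(\si;\xi)=-(-1)^jf_j(\si;-\xi)$ defines a second formal solution $\tilde f$. Put $\Delta(s)=\exp\int_s^{s+1}\tilde f-\exp\int_s^{s+1}f$. Subtracting the two equations \eqref{ric} and taking logarithms, we obtain
$$\int_{s-1}^s\Big(f+\tilde f+\frac{\Delta'}\Delta\Big)=\log\frac{A(s-1)}{C(s+1)}.$$
This determines the integrand order by order, so the integrand does not depend on $\xi$.

Let $j\ge2$ be even, and let $X(\si)$ be the coefficient of $N^{1-j}$ in $\log\Delta$. Then
$$f_j(\si;\xi)-f_j(\si;-\xi)=f_j+\tilde f_j$$
is the odd part, with respect to $\xi$, of $-X'(\si)$. By Step~1, $X$ is $\si^{1-j}$ times an analytic function of $\si^2$, so it has no constant term at $\si=0$. By (b), $\Delta=2/\si+O(\si^{-2})$ to all orders in $1/N$, so $X(\infty)=0$. Hence $\kappa_j(\xi)=\kappa_j(-\xi)$.
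\end{proof}

\section{Proof of Lemma~\ref{L9}}\label{S8}

A superscript $(M)$ denotes truncation at order $M$. Let $x\in\cX$ and $s=x+k$. In Steps~1--3, $\xi$ is any number with $\xi\approx h^{(M)}(x)$. Define
$$\Phi^{\rm out}(s)=s^{-n-1}\exp\Big(-\int_s^\infty\Big(f^{(M)}+\frac{n+1}{s'}\Big)ds'\Big).$$
The integral, taken along a horizontal ray, converges by Lemma~\ref{L12}(b).

\step{Step 1. Matching.} Substitute $\xi=h(x)$ in $f$ and expand at $\si=0$. By Lemma~\ref{L12}(a),
$$f=\log(\ep s^2)+\sum_{i\ge0}\ep^i\varphi_i(s),$$
where the $\varphi_i$ are formal Laurent series in $1/s$, and $\varphi_0=O(1/s)$. By Stirling's series, $\Psi_x'/\Psi_x$ has the same form. Equation \eqref{ric} has only one solution of this form. Indeed, after multiplication by $\ep$ its first term is $O(\ep^2)$, so it determines $\int_{s-1}^s\varphi_i$, and hence $\varphi_i$, from the earlier terms. Thus the two series coincide. In particular, the coefficient of $1/s$ in $f$ is exactly $\mu=a_1+a_2+a_3-2+x$.

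Let $\mathcal I(s)$ be the termwise primitive of this series. It is a combination of $s\log(\ep s^2)$, $\log s$ and nonzero powers of $s$. For $|k-k_0|\le2$, the expansion parameters $\La/|s|$ and $\ep|s|^4$ are $O(N^{-1/5})$. With $\mathcal I$ suitably truncated, we therefore have
\begin{align*}
\log\Phi^{\rm out}(s)&\approx c_N+\sum_{j=1}^MN^{1-j}\kappa_j(\xi)-\mu\log N+\mathcal I(s),\\
\log\Psi_x^{(M)}(s)&\approx\log2\pi+\sum_{i=1}^ML_i^0(x)\ep^i+\mathcal I(s),
\end{align*}
where $c_N$ does not depend on $x$ or $\xi$. The term $-\mu\log N$ comes from $\log\si=\log s-\log N$. So at these points $\Phi^{\rm out}/(K\Psi_x^{(M)})\approx1$, where
\begin{equation}\label{K}
\log K=c_N'-x\log N+\sum_{j=1}^MN^{1-j}\kappa_j(\xi)-\sum_{i=1}^ML_i^0(x)\ep^i.
\end{equation}

\step{Step 2. An approximate solution.} Let $\hat q_k=K\Psi_x^{(M)}(s)$ for $0\le k\le k_0$, and $\hat q_k=\Phi^{\rm out}(s)$ for $k>k_0$. These numbers are nonzero. For $k\ge1$ put
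$$\alpha_k=\frac{C(s+1)\hat q_{k+1}}{A(s-1)\hat q_{k-1}},\qquad\eta_k=\alpha_k+1-\frac{t(s)\hat q_k}{A(s-1)\hat q_{k-1}}.$$
We claim that
\begin{equation}\label{claim}
|\alpha_k|\le1,\qquad\sum_{k\ge1}k|\eta_k|\approx0.
\end{equation}
For $k\le k_0+1$, Lemma~\ref{L11}(a) and Step~1 give $\alpha_k=O(\ep^2k_0^6)$ and $\eta_k\approx0$. For larger $k$,
$$\log|\alpha_k|=2\re f_0(\si)+O(\La/k),\qquad\re f_0(\si)\le-c\min(1,N/k),$$
with $c>0$. So $|\alpha_k|\le1$. The number $\eta_k$ is the relative error made in \eqref{ric} by truncating $f$. By Taylor's theorem and Lemma~\ref{L12}, it is $O((\La/k)^{M+1})$ for $k\le N$. For $k\ge N$ it is $O((\La/N)^{M+1}(N/k)^3)$. The exponent $3$ appears because $f^{(M)}$ satisfies \eqref{ind} exactly. This proves \eqref{claim}.

\step{Step 3. An exact solution.} The sequence $\hat q_kz_k$ satisfies \eqref{rec} if and only if
$$z_k-z_{k-1}=\alpha_k(z_{k+1}-z_k)+\eta_kz_k.$$
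This holds for any bounded solution of
$$z_k=1-\sum_{j>k}\sum_{l\ge j}\alpha_j\cdots\alpha_{l-1}\,\eta_l\,z_l.$$
By \eqref{claim}, the right-hand side is a contraction of $\ell^\infty$. Its fixed point satisfies $z_k\approx1$ uniformly in $k$. For fixed $n$, it also satisfies $z_k\to1$ and $z_{k+1}-z_k=O(k^{-2})$. So we have found a decaying solution with the properties \eqref{norm}, whose ratio to $\hat q_k$ is $\approx1$.

\step{Step 4. Conclusion.} First take $\xi=h^{(M)}(x)$. By Step~3, applied at $x$ and at $-x$, and by Lemma~\ref{L11}(b), this $\xi$ satisfies \eqref{centre} up to a negligible error. The contraction in Lemma~\ref{L8} then gives $\xi(x)\approx h^{(M)}(x)$.

We may thus take $\xi=\xi(x)$, and we obtain $\Phi_x$. The construction is analytic in $x$. By uniqueness, $\Phi_{\bar x}(\bar x)=\overline{\Phi_x(x)}$, so $|\rho_N|=1$ on the imaginary axis. Moreover $\Phi_x(x)/(Kg(x)U^{(M)}(x))\approx1$. Since $U$ is even and $h$ is odd, \eqref{K} gives $\rho_N/\rho\approx1$, provided that we define the $p_r$ by
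\begin{equation}\label{pr}
\sum_{r\ge1}p_r(x)\ep^r=\sum_{j\ge1}N^{1-j}\big(\kappa_j(h(x))-\kappa_j(-h(x))\big)-\sum_{i\ge1}\ep^i\big(L_i^0(x)-L_i^0(-x)\big).
\end{equation}
By Lemma~\ref{L12}(c), only odd $j\ge3$ contribute. So the right-hand side is indeed a series in $\ep$ without constant term. It is odd in $x$. The degree bounds on $\kappa_j$, $h_i$ and $L_i^0$ give $\deg p_r\le2r+1$.\qed

\section{Multiplying the factors}\label{S9}

\begin{lemma}\label{L13}
With $\cD$ as in \eqref{prod}, we have $D_n(\be)/D_n(0)\approx\cD(\be)/\cD(0)$, uniformly for $|\re\be|\le\frac12$ and bounded $\im\be$.
\end{lemma}

\begin{proof}
By continuity we may assume $|\re\be|<\frac12$; all bounds below are uniform in this range. Put $\varrho=(-1)^n\rho$. By \eqref{logder} and Stirling's formula,
\begin{equation}\label{small}
|\varrho(x)|\le N^{-5\re x}\qquad(0\le\re x\le M+1,\ |\im x|\le Y).
\end{equation}
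Since $\varrho(x)\varrho(-x)=1$, the zeros $\hat x$ of $1+\varrho$ with $|\re x|\le\frac1{12}$ and $|\im x|<Y$ are purely imaginary. By \eqref{logder} they are simple, and their spacing is of order $1/\log N$. On the segments $\im x=\pm Y$, $|\re x|\le\frac1{12}$, we have $|1+\varrho|\ge\frac12$, by \eqref{logder} and $\varrho(\pm iY)=1$.

\step{Step 1. Replacing the eigenvalues.} By Lemma~\ref{L6}, each pair $\pm y_k$ contributes the factor $1-\sin^2\pi\be/\cosh^2\pi y_k$ to $D_n(\be)/D_n(0)$. A value $y_k=0$ contributes $\cos\pi\be$. The pairs with $|y_k|\ge Y$ contribute $1+O(ne^{-2\pi Y})$ altogether. Every subproduct of the other factors is at most $N^{O(1)}$, with an exponent independent of $M$. Theorem~\ref{T3} therefore gives $D_n(\be)/D_n(0)\approx\exp\sum_{\hat x}\phi(\hat x)$, where
$$\phi(x)=\hf\log\cos\pi(\be+x)+\hf\log\cos\pi(\be-x)-\log\cos\pi x.$$
This function is even, and analytic for $|\re x|<\frac12-|\re\be|$. Both $\phi$ and $\phi'$ are $O(e^{-2\pi|\im x|})$ for large $|\im x|$.

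\step{Step 2. A contour integral.} Choose $0<\delta<\min(\frac1{12},\frac12-|\re\be|)$. Integrate $\phi\,d\log(1+\varrho)$ around the rectangle with corners $\pm\delta\pm iY$. The horizontal sides are negligible. On the left side write $1+\varrho(x)=\varrho(x)(1+\varrho(-x))$. After an integration by parts,
$$\sum_{\hat x}\phi(\hat x)\approx-\fra\!\!\!\phantom{.}\!\!\!$$
\vskip-2.6\baselineskip
$$\sum_{\hat x}\phi(\hat x)\approx-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\phi\,\frac{\rho'}\rho\,dx-\frac1{2\pi i}\int_{\delta-iY}^{\delta+iY}2\phi'(x)\log(1+\varrho(x))\,dx=:I_1+I_2.$$

\step{Step 3. The first integral.} Let $\psi=S'/S$. It is odd, analytic for $|\re x|\le\frac12$, and of polynomial growth there. By \eqref{Srho}, $\rho'(x)/\rho(x)=\psi(x+\frac12)-\psi(x-\frac12)$. The function $\partial_\be\phi$ has period $1$, so the residue theorem for the strip $|\re z|\le\frac12$ gives
$$\frac{dI_1}{d\be}=-\sum_{z=\pm\be}\operatorname{Res}\ \frac\pi2\big(\cot\pi(\be+z)+\cot\pi(\be-z)\big)\psi(z)=\psi(\be).$$
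Since $I_1=0$ at $\be=0$, we get $e^{I_1}=S(\be)/S(0)$.

\step{Step 4. The second integral.} In the right half-plane, $2\phi'$ has simple poles with residue $1$ at $i+\frac12\pm\be$, and with residue $-2$ at $i+\frac12$, for integers $i\ge0$. Move the contour to a line $\re x=X\in[M,M+1]$ at distance at least $\frac18$ from these poles. By \eqref{small}, the new integral and the horizontal pieces are negligible. The residues give
$$I_2\approx\sum_{i=0}^{M-1}\log\frac{\big(1+\varrho(i+\frac12+\be)\big)\big(1+\varrho(i+\frac12-\be)\big)}{\big(1+\varrho(i+\frac12)\big)^2}.$$
Thus $e^{I_1+I_2}$ equals $\cD(\be)/\cD(0)$ up to a factor $\approx1$. As this quotient is at most $N^{O(1)}$, with an exponent independent of $M$, the lemma follows.
\end{proof}

\section{Comments and open problems}\label{S10}

1) {\em The higher coefficients}. Formula \eqref{pr} computes each $p_r$, and hence each $R_r$, by a finite procedure. The polynomial $R_2$ can be had more quickly from the exact evaluations. In \eqref{En} one has $e_2(a)=\frac1{256}-\frac{a^2}{40}+\frac{a^4}{24}-\frac{a^6}{60}$, which gives $R_2$ at $0$, $\frac13$ and $\frac12$. For $m=0$ and even $n$, \cite[Theorem~13]{CEKZ} says that $D_n(\frac16)=\big(\ASM(n/2)D_{n/2}(0)\big)^2$. At this point the terms $k\ne0$ of \eqref{mitra} contribute the factor $1-\frac1{36n^2}+\frac{13}{324n^4}+O(n^{-6})$. The four values determine
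$$R_2(\be)=-\frac{245}{559872}-\frac{157}{3240}\be^2-\frac{29}{72}\be^4+\frac{181}{20}\be^6,$$
in agreement with \cite{Mi}. We have not recomputed the five further polynomials listed there. Nor have we proved that the leading coefficients never vanish.

\smallskip
2) {\em The sum over $k$}. If $\rho(x)$ is replaced by its factor $N^{-6x}$, the expansion of \eqref{prod} becomes Jacobi's triple product identity. This accounts for the exponents $-3(\be+k)^2$. Sums of the same shape represent Painlev\'e tau functions \cite{GIL}. Can the asymptotic series in Theorem~\ref{T2} be replaced by a convergent one?

\smallskip
3) {\em Large holes}. We have kept $m$ and $\be$ bounded. Lemmas~\ref{L6} and \ref{L7} need no such restriction. It would be interesting to use them when $m$ or $\im\be$ is proportional to $n$. The latter regime governs the large deviations of $d(\cT)$.

\begin{thebibliography}{10}

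\bibitem{An} G. E. Andrews, {\em Plane partitions (III): The weak Macdonald conjecture}, Invent. Math. {\bf 53} (1979), 193--225.

\bibitem{BDKM} V. M. Braun, S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, {\em Baryon distribution amplitudes in QCD}, Nuclear Phys. B {\bf 553} (1999), 355--426.

\bibitem{CZ} W. R. Casper and I. Zurri\'an, {\em The Pascal matrix, commuting tridiagonal operators and Fourier algebras}, preprint, 2024.

\bibitem{CEKZ} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare, {\em Enumeration of lozenge tilings of hexagons with a central triangular hole}, J. Combin. Theory Ser. A {\bf 95} (2001), 251--334; {\tt math/9912053}.

\bibitem{CP} F. Colomo and A. G. Pronko, {\em Square ice, alternating sign matrices, and classical orthogonal polynomials}, J. Stat. Mech. (2005), P01005.

\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, {\em Conformal field theory of Painlev\'e VI}, J. High Energy Phys. (2012), no.~10, 038.

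\bibitem{Mi} S. Mitra, {\em Exact asymptotics of the characteristic polynomial of the symmetric Pascal matrix}, J. Combin. Theory Ser. A {\bf 116} (2009), 30--43; {\tt arXiv:0708.1763}.

\bibitem{MN} S. Mitra and B. Nienhuis, {\em Exact conjectured expressions for correlations in the dense $O(1)$ loop model on cylinders}, J. Stat. Mech. (2004), P10006; {\tt cond-mat/0407578}.

\bibitem{PG} V. Pasquier and M. Gaudin, {\em The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A {\bf 25} (1992), 5243--5252.

\bibitem{Sl} D. Slepian, {\em Some asymptotic expansions for prolate spheroidal wave functions}, J. Math. and Phys. {\bf 44} (1965), 99--140.

\end{thebibliography}
\end{document}
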